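\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Integral}{{\mathbb Z}}
\newcommand{\Ball}{\mathcal{B}_{\mathrm{Th}}(M)}
\newcommand{\Dual}{\mathcal{B}_{\mathrm{Th}^*}(M)}
\newcommand{\Fol}{\mathscr{F}}
\newcommand{\PD}{\mathrm{PD}}

\title[Liu's criterion for virtual Euler class one]{A simpler proof of Liu's criterion for virtual Euler class one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that a rational class of dual Thurston norm $1$ on a closed hyperbolic $3$--manifold becomes the real Euler class of a taut foliation in a finite cyclic cover, provided that a suitable Alexander polynomial is nonzero. We give a proof that does not use the fully marked surface theorem of Gabai and Yazdi. It needs only one finite cover, of explicit degree, and it treats the interior and the boundary of a face together.
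\end{abstract}

\maketitle

\section{Introduction}

Thurston's Euler class one conjecture is false, by work of Yazdi \cite{Yazdi} and Gabai--Yazdi \cite{GY}. Yazdi asked whether it can be rescued by passing to finite covers \cite[Question 9.4]{Yazdi}.

\begin{conjecture}[Virtual Euler class one]\label{conj}
On an oriented closed hyperbolic $3$--manifold $M$, each even lattice point of $H^2(M;\Real)$ with dual Thurston norm $1$ pulls back, in some finite cover, to the real Euler class of a transversely oriented taut foliation.
\end{conjecture}

Liu \cite{Liu} found a sufficient condition involving Alexander polynomials, and used it to verify Conjecture \ref{conj} for many manifolds of first Betti number $2$ or $3$. We reprove his criterion in the following form. Here $\Ball\subset H_2(M;\Real)$ and $\Dual\subset H^2(M;\Real)$ are the unit balls of the Thurston norm and of its dual.

\begin{theorem}\label{main}
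Let $M$ be an oriented closed hyperbolic $3$--manifold, and let $F\subset\partial\Dual$ and $F^\vee\subset\partial\Ball$ be closed faces dual to each other. Let $\psi\in H^1(M;\Integral)$ be a primitive class whose Poincar\'e dual lies in the cone over the interior of $F^\vee$, and assume $\Delta^\psi_M(t)\neq0$. Then every rational point $w\in F$ pulls back, in some finite cyclic cover dual to $\psi$, to the real Euler class of a transversely oriented taut foliation.

More precisely, write $w$ as the average of $n$ vertices of $F$, with repetitions allowed. Choose $d\geq1$ such that $\zeta^d=1$ for every root of unity $\zeta$ with $\Delta^\psi_M(\zeta)=0$. Then the cover of degree $nd$ has this property.
\end{theorem}

For $w$ in the interior of $F$, the first assertion is the main theorem of Liu's paper \cite[Theorem 1.2]{Liu}. Points of $\partial F$ are reached there by changing $\psi$ \cite[Corollary 1.3]{Liu}. Yazdi's survey quotes the criterion for the closed face and sketches Liu's argument \cite[Theorem 1.5 and Section 8]{Survey}.

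The simplification comes from the next statement, which lets us prescribe a compact leaf and an Euler class at the same time.

\begin{proposition}\label{common_leaf}
Let $S$ be a norm-minimizing surface in an oriented closed hyperbolic $3$--manifold $M$, and let $v$ be a vertex of $\Dual$ with $\langle v,[S]\rangle=\chi(S)$. Then $v$ is the real Euler class of a transversely oriented foliation of $M$ that has no torus leaves and contains the components of $S$ as oriented leaves.
\end{proposition}

\subsection*{Ingredients}
We keep two ideas of Liu. Foliations with a common compact leaf can be cut along it and stacked in a cyclic cover, which he calls the medley construction. A nonzero Alexander polynomial then controls the homology of that cover.

Liu obtains compact leaves from the fully marked surface theorem, the main result of \cite{GY}. That theorem prescribes only the homology class of the leaf, so different vertices of $F$ come with different surfaces, which may intersect. He separates them in a cover and connects them by an auxiliary foliation. Its Euler class is unknown and must be compensated for, and this is why $w$ is taken in the interior of $F$. Altogether his proof uses three successive finite covers, the behavior of the Thurston norm under covers, and a formula for the umkehr image of the Euler class.

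With Proposition \ref{common_leaf}, one surface serves all the vertices of $F$, and none of these steps is needed. To prove it, we add many copies of $S$ to a surface that singles out $v$, and continue the resulting spiral forever. The only substantial inputs are Thurston's work on the norm and Gabai's existence theorem for taut foliations, on which the earlier proof also rests.

The techniques in this construction are classical. Oriented sums of norm-minimizing surfaces come from \cite{Thurston}. Making a surface meet $S$ efficiently and spinning it around $S$ are steps in Gabai's induction \cite[Sections 3 and 5]{Gabai}; we carry out the first with a harmonic form. The identification of an Euler class with a vertex by testing it on one surface is also due to Gabai \cite[Theorem 1.4]{GY}. See Agol--Zhang \cite{AZ} for related work on sutured decompositions and Thurston cones. We do not know a reference for Proposition \ref{common_leaf} itself.

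\subsection*{Organization}
Sections \ref{Sec-taut} and \ref{Sec-AP} contain background on foliations and on Alexander polynomials. Section \ref{Sec-spinning} proves Proposition \ref{common_leaf}, and Section \ref{Sec-criterion} deduces Theorem \ref{main}.

\section{Taut foliations}\label{Sec-taut}

This section fixes conventions and states the results that we quote. Throughout, $M$ is an oriented connected closed hyperbolic $3$--manifold. Thus $M$ is irreducible, its embedded tori are compressible, and its embedded spheres and tori are null-homologous. Surfaces are embedded and oriented, hence transversely oriented, and they may be disconnected. We write $I=[0,1]$.

The Thurston norm $\|\Sigma\|$ of $\Sigma\in H_2(M;\Integral)$ is the least value of $-\chi(R)$ over closed surfaces $R$ that represent $\Sigma$ and have no sphere components. It extends to a norm on $H_2(M;\Real)$, whose dual unit ball $\Dual$ is a polytope with integral vertices \cite[Theorems 1 and 2]{Thurston}.

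We call a nonempty closed surface $R$ \emph{norm-minimizing} if it has no sphere or torus components and $\|[R]\|=-\chi(R)$. Every nonzero integral class has such a representative. A norm-minimizing surface $R$ is incompressible, and none of its components is null-homologous. The minimum of $\langle\cdot,[R]\rangle$ on $\Dual$ is $\chi(R)$, and it is attained on the closed face
$$F(R)=\{w\in\Dual\colon \langle w,[R]\rangle=\chi(R)\}.$$

Foliations have codimension $1$, are transversely oriented, and are of class $C^{\infty,0}$. In particular they have smooth leaves and a continuous tangent plane field. We write $e(\Fol)$ for the real Euler class of the oriented plane field $T\Fol$. A foliation of a closed manifold is \emph{taut} if every leaf meets a closed transversal.

\begin{theorem}[{Thurston \cite[Corollary 1]{Thurston}}]\label{inequality}
If $\Fol$ is a taut foliation of $M$, then $e(\Fol)\in\Dual$.
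\end{theorem}

\begin{theorem}[{Goodman \cite{Goodman}}]\label{no_torus}
A foliation of an oriented closed $3$--manifold is taut if it has no torus leaves.
\end{theorem}

See \cite{CKR} for Theorem \ref{no_torus} in our regularity. It is also shown there that topological transversals can be made smooth by an isotopy of the foliation. This does not affect the Euler class, so we need not distinguish the two kinds.

A \emph{sutured manifold} $(Y,\gamma)$ is, for us, an oriented compact $3$--manifold with a decomposition $\partial Y=\partial_-Y\cup\gamma\cup\partial_+Y$. Here $\gamma$ is a possibly empty union of disjoint annuli $S^1\times I$, the \emph{sutures}, each running from $\partial_-Y$ to $\partial_+Y$. The surface $\partial_-Y$ is transversely oriented inward, and $\partial_+Y$ outward. The sutured manifold is \emph{taut} if $Y$ is irreducible, and $\partial_-Y\cup\partial_+Y$ is incompressible and realizes the Thurston norm of its class in $H_2(Y,\gamma)$.

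\begin{theorem}[{Gabai \cite[Lemma 3.12 and Corollary 5.3]{Gabai}}]\label{sutured}
Let $(Y,\gamma)$ be a taut sutured manifold.
\begin{enumerate}
\item Cutting $Y$ along an incompressible annulus that runs from $\partial_-Y$ to $\partial_+Y$, and adding its two copies to $\gamma$, gives a taut sutured manifold.
\item If $Y$ is connected and $H_2(Y,\gamma)\neq0$, then $Y$ has a foliation with the following properties. The components of $\partial_\pm Y$ are oriented leaves. The foliation is transverse to $\gamma$ and to the $I$--fibers of $\gamma$. Every leaf meets a transverse loop or a transverse arc from $\partial_-Y$ to $\partial_+Y$.
\end{enumerate}
\end{theorem}

Up to isotopy, transversality to the $I$--fibers is Gabai's condition that $\gamma$ contain no Reeb annuli.

\section{Alexander polynomials}\label{Sec-AP}

Let $\psi\in H^1(M;\Integral)$ be primitive. Let $M_\infty$ be the infinite cyclic cover dual to $\psi$, let $t$ generate its deck group, and put $M_m=M_\infty/\langle t^m\rangle$. The \emph{Alexander polynomial} $\Delta^\psi_M(t)$ is the order of the $\Integral[t^{\pm1}]$--module $H_1(M_\infty;\Integral)$. It is therefore also the order of $H_1(M_\infty;\Real)$ over the principal ideal domain $\Real[t^{\pm1}]$, and so it annihilates this module.

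\begin{lemma}\label{period}
Suppose $\Delta^\psi_M(t)\neq0$, and let $d$ be as in Theorem \ref{main}. For every $m\geq1$, the deck transformation $t^d$ acts trivially on the image of $H_1(M_\infty;\Real)$ in $H_1(M_m;\Real)$.
\end{lemma}

\begin{proof}
The image is annihilated by $\Delta^\psi_M(t)$ and by $t^m-1$, hence by their greatest common divisor. The roots of this divisor are simple, and they are $d$--th roots of unity. So it divides $t^d-1$.
\end{proof}

\section{The spinning construction}\label{Sec-spinning}

We now prove Proposition \ref{common_leaf}. Let $S$ and $v$ be as in its statement, and fix a Riemannian metric on $S$.

A smooth map $u\colon S\to\Real/\Integral$ determines a \emph{spiral}
$$H(u)=\{(x,z)\in S\times\Real\colon z\equiv u(x)\bmod 1\},$$
transversely oriented by the vertical vector field $\partial_z$. Subscripts such as $H(u)_{\geq a}$ restrict the height $z$. We call $u$ \emph{harmonic} if the $1$--form $*du$ is closed.

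\begin{lemma}\label{harmonic}
Let $u$ be harmonic, and let $a\in\Real$ represent a regular value of $u$.
\begin{enumerate}
\item No nonempty union of components of $u^{-1}(a)$, transversely oriented by $du$, is null-homologous in $S$.
\item Every compact component of $H(u)_{\geq a}$ or of $H(u)_{\leq a}$ is a horizontal copy of a component of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed form $*du$ is nowhere zero along the oriented curves $u^{-1}(a)$, and has the same sign on all of them. This gives (1). The height is a harmonic function on the covering space $H(u)$ of $S$. On a compact component of $H(u)_{\geq a}$ it has an interior maximum, and on one of $H(u)_{\leq a}$ an interior minimum. It is therefore constant there, which gives (2).
\end{proof}

\begin{lemma}\label{spiral}
There exist a norm-minimizing surface $R$ with $F(R)=\{v\}$, a harmonic map $u\colon S\to\Real/\Integral$ with $0$ as a regular value, and a positively oriented collar $S\times(-3,3)$ of $S=S\times\{0\}$, such that $R$ coincides with $H(u)$ in the collar.
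\end{lemma}

\begin{proof}
The homology classes whose minimum on $\Dual$ is attained only at the vertex $v$ form a nonempty open cone. So there is a norm-minimizing surface $T$ with $F(T)=\{v\}$. As $S$ and $T$ are incompressible, we may assume that they meet transversely in curves essential in both.

Let $R_k$ be the oriented cut-and-paste sum of $T$ with $2k+1$ parallel copies of $S$. Both $[S]$ and $[T]$ attain their minima at $v$. Hence $[R_k]$ attains its minimum exactly at $v$, with value
$$\chi(T)+(2k+1)\chi(S)=\chi(R_k).$$
The pieces of the sum have nonpositive Euler characteristic, so $R_k$ contains no spheres. Deleting its torus components therefore leaves a norm-minimizing surface $R$ with $F(R)=\{v\}$.

Place the copies of $S$ at heights $-k,\dots,k$ in a collar where $T$ is vertical. In the sum, each sheet steps up or down one level as it crosses a curve of $S\cap T$. Thus $R_k$ coincides with a spiral $H(u_0)$ in $S\times(-k,k)$. The map $u_0$ winds once across an annulus around each curve of $S\cap T$, is zero elsewhere, and does not depend on $k$.

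By the Hodge theorem, $u=u_0+g$ is harmonic for some smooth $g\colon S\to\Real$. Adding a constant to $g$ makes $0$ a regular value of $u$. Take $k>3+\max|g|$, and use $z+g(x)$ as a new height coordinate. This gives a collar $S\times(-3,3)$ in which $R_k$ coincides with $H(u)$. An ambient isotopy, applied to both $R_k$ and the collar, moves the middle level back to $S$.

It remains to check that the deleted tori miss the collar. Suppose that a component $K$ of $R_k$ meets $S_0\times(-3,3)$, where $S_0$ is a component of $S$. If $u$ is constant on $S_0$, then $K$ is a copy of $S_0$. Otherwise $K$ meets a level $S_0\times\{a\}$ with $a$ regular. The intersection is not null-homologous in that level, by Lemma \ref{harmonic}(1), so $K$ does not bound in $M$. In neither case is $K$ a torus.
\end{proof}

\begin{proof}[Proof of Proposition \ref{common_leaf}]
Take $R$, $u$ and the collar from Lemma \ref{spiral}, and write $H=H(u)$. Cutting $S\times\Real$ along $H$ gives a product $H\times I$, whose fibers are the vertical unit segments rising from the points of $H$.

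\smallskip\noindent
\emph{Step 1: Foliating away from $S$.}
Let $W$ be $M$ cut along $R$. Since $R$ is norm-minimizing, $W$ is a taut sutured manifold without sutures. It contains the product $P\times I$, where $P=H\cap\{-2\leq z\leq1\}$. Put
$$Y=\overline{W\setminus(P\times I)},\qquad \gamma=\partial P\times I.$$
Then $Y$ misses $S\times(-1,1)$. The annuli of $\gamma$ are incompressible, because their cores are parallel to essential curves of $S$ by Lemma \ref{harmonic}(1). So $(Y,\gamma)$ is taut, by Theorem \ref{sutured}(1).

Each component of $Y$ has nonzero second homology relative to its sutures. Indeed, if it has a suture, then its part of $\partial_+Y$ has nonzero boundary in $H_1(\gamma)$. If it has none, then it contains a copy of a component of $R$, which is nonzero in $H_2(M)$. Theorem \ref{sutured}(2) now provides a foliation $\mathscr{G}$ of $Y$.

This foliation has no torus leaf. Such a leaf would lie in the interior of $W$. It would be compressible in $M$, hence in $W$, as $R$ is incompressible. It would then be null-homologous in the irreducible manifold $W$. But a transverse loop or proper arc through the leaf has nonzero intersection number with it.

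\smallskip\noindent
\emph{Step 2: Prolonging the spiral.}
Remove $S\times(-1,1)$ from $M$. Attach a cylinder $S\times[-1,\infty)$ along $S\times\{-1\}$, and a separate cylinder $S\times(-\infty,1]$ along $S\times\{1\}$. Call the result $N$. Continue $R$ into both cylinders as the spiral $H$, obtaining a properly embedded surface $L\subset N$. Then $N$ cut along $L$ is
\begin{equation}\label{pieces}
Y\cup_\gamma\big((H_{\geq-2}\sqcup H_{\leq1})\times I\big).
\end{equation}

We extend $\mathscr{G}$ over $E\times I$, transversely to the fibers, for each component $E$ of $H_{\geq-2}\sqcup H_{\leq1}$. If $E$ is compact, it is a copy of a component of $S$ by Lemma \ref{harmonic}(2), and we use the product foliation. If $E$ is noncompact, we use a standard device (compare \cite[Section 2]{GY}). Draw disjoint proper rays in $E$, one from each of its finitely many boundary circles. Cut the product foliation of $E\times I$ along the strips over these rays. Reglue each strip by the holonomy of $\mathscr{G}$ around the corresponding suture. The resulting foliated $I$--bundle matches $\mathscr{G}$ along $\partial E\times I$, and gives the extension.

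Regluing along $L$, we obtain a foliation of $N$ that is positively transverse to $\partial_z$ in both cylinders. A leaf of \eqref{pieces} that meets $E\times I$ contains a covering space of $E$. It is therefore noncompact or a copy of a component of $S$. All other leaves are leaves of $\mathscr{G}$. So no leaf is a torus.

\smallskip\noindent
\emph{Step 3: Adding $S$ as a leaf.}
Reparametrize the heights of the two cylinders by diffeomorphisms
$$[-1,\infty)\to[-1,0),\qquad(-\infty,1]\to(0,1],$$
equal to the identity near $-1$ and $1$. This identifies $N$ with $M\setminus S$. Over a disk in $S$, the leaves far out in either cylinder are graphs trapped between consecutive sheets of $H$, so they now converge uniformly to that disk. Before reparametrization, the derivatives of these graphs of any given order are bounded on each compact range of heights. If the derivatives of the two diffeomorphisms decay fast enough at infinity, the convergence is therefore $C^\infty$.

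Adding the components of $S$ as oriented leaves gives a foliation $\Fol$ of $M$, positively transverse to $\partial_z$ on $S\times[-1,1]$. It has no torus leaves, so it is taut by Theorem \ref{no_torus}.

\smallskip\noindent
\emph{Step 4: The Euler class.}
Along $R$, the oriented planes $T\Fol$ and $TR$ coincide outside $S\times(-1,1)$. In $S\times[-1,1]$ both are positively transverse to $\partial_z$, and projection along $\partial_z$ identifies them. Hence $T\Fol|_R\cong TR$ as oriented bundles, and $\langle e(\Fol),[R]\rangle=\chi(R)$. By Theorem \ref{inequality}, we conclude that $e(\Fol)\in F(R)=\{v\}$.
\end{proof}

\section{The Alexander polynomial criterion}\label{Sec-criterion}

We finish by proving Theorem \ref{main}, in the notation of its statement.

Choose a norm-minimizing surface $S$ representing $-\PD(\psi)$. The hypothesis on $\psi$ says that $\langle\cdot,\PD(\psi)\rangle$ attains its maximum on $\Dual$ exactly along $F$. In other words, $F=F(S)$. A rational point of $F$ is a rational convex combination of its vertices. Clearing denominators, we can indeed write
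$$w=(v_1+\cdots+v_n)/n$$
with each $v_i$ a vertex of $F$. Proposition \ref{common_leaf} gives foliations $\Fol_1,\dots,\Fol_n$ without torus leaves, all containing the components of $S$ as oriented leaves, with $e(\Fol_i)=v_i$.

Let $X$ be $M$ cut along $S$, regarded as a fundamental domain in $M_\infty$. The cover $\tilde M=M_{nd}$ consists of the blocks
$$t^{(i-1)d+j}X,\qquad 1\leq i\leq n,\quad 0\leq j<d.$$
Foliate the $d$ consecutive blocks with index $i$ by the lift of $\Fol_i$. These foliations fit together along the lifts of $S$ to form a transversely oriented foliation $\tilde\Fol$ of $\tilde M$. Each of its leaves is a copy of a leaf of some $\Fol_i$, so $\tilde\Fol$ is taut by Theorem \ref{no_torus}.

To compute $e(\tilde\Fol)$, triangulate $M$ with $S$ as a subcomplex. The oriented bundles $T\Fol_i$ all coincide over $S$. Choose nowhere zero sections of them over the $1$--skeleton of $M$, all equal over the $1$--skeleton of $S$. The obstructions to extending these sections are $2$--cocycles $c_i$ that represent $v_i$ and agree on $S$. Their average $c$ represents $w$. Each difference $c_i-c$ vanishes on $S$, so it defines a class
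$$y_i\in H^2(X,\partial X;\Real)\cong H_1(X;\Real),\qquad\text{and}\qquad y_1+\cdots+y_n=0.$$
We also write $y_i$ for the image of this class in $H_1(\tilde M;\Real)$. It comes from $H_1(M_\infty;\Real)$, so $t^dy_i=y_i$ by Lemma \ref{period}.

The lifted sections form a section of $T\tilde\Fol$ over the $1$--skeleton of $\tilde M$. Its obstruction cocycle equals $c_i$ on each block with index $i$. The pullback $\tilde w$ of $w$ is represented by the cocycle equal to $c$ on every block. Subtracting block by block, we obtain
$$\PD\big(e(\tilde\Fol)-\tilde w\big)
=\sum_{i=1}^n\sum_{j=0}^{d-1}t^{(i-1)d+j}\,y_i
=\sum_{j=0}^{d-1}t^j\,(y_1+\cdots+y_n)=0.$$
Thus $e(\tilde\Fol)=\tilde w$, and Theorem \ref{main} follows. \qed

\end{document}
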